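\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\wBr}{\omega_n^{\mathrm{Br}}}

\title{The error-tolerant monogamy-of-entanglement game\\
up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
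\maketitle

\begin{abstract}
In the error-tolerant BB84 monogamy-of-entanglement (MoE) game, two
separated players must each guess the referee's $n$-bit outcome with at
most $\gamma n$ errors. Their winning probability decays exponentially
for $\gamma<\gamma_*=(1-1/\sqrt2)/2$, but the optimal exponent was known
only when their answers are required to be identical. We remove this
requirement and determine the optimal winning probability up to a factor
independent of $n$. For fixed $0<\gamma<\gamma_*$ it is
$\Theta\bigl(n^{-1/2}2^{-nD(\gamma\|\gamma_*)}\bigr)$. The factor
$n^{-1/2}$ in the upper bound is new even for identical answers. For
unequal tolerances we give an explicit bound that holds for every $n$
throughout the region of exponential decay, and whose exponent is optimal
up to a universal constant. For equal tolerances we also obtain the
optimal exponent of every MoE game with two equally likely projective
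measurements.
\end{abstract}

\section{Introduction}

Two separated parties cannot both predict the outcomes of incompatible
measurements on a third system. Tomamichel, Fehr, Kaniewski, and
Wehner~\cite{TFKW13} quantified this through monogamy-of-entanglement
(MoE) games. Bounds on these games enter security proofs for key
distribution and position verification~\cite{TFKW13}, unclonable
encryption~\cite{BL20}, and relativistic oblivious transfer~\cite{PG16}.

In the $n$-fold BB84 game, the referee measures each of $n$ qubits in a
random basis, computational or Hadamard, and announces the bases. Two
players, who prepared the qubits, then guess the outcome. The best
probability that both guess it exactly is $\lambda^n$~\cite{TFKW13}.
Here and below,
\[
\lambda=\frac12+\frac1{2\sqrt2},\qquad \gamma_*=1-\lambda\approx0.1464 .
\]
Noisy protocols must accept some errors. Let $\omega_n(\gamma_B,\gamma_C)$
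be the optimal probability that the first player makes at most $\gamma_Bn$
errors and the second at most $\gamma_Cn$. A lower bound comes from the
product Breidbart strategy, in which every qubit is prepared in the state
$\cos(\pi/8)\ket0+\sin(\pi/8)\ket1$ and both players answer $0^n$. For
$\gamma_B=\gamma_C=\gamma$ it wins with probability
\[
\wBr(\gamma)=\Pr[\Bin(n,\gamma_*)\leq\gamma n].
\]

Escol\`a-Farr\`as and Speelman~\cite{ES26} proved that players who must
also give \emph{identical} answers win with probability at most
$2^{-nD(\gamma\|\gamma_*)}$ for $\gamma<\gamma_*$, where $D$ is binary
relative entropy in bits. This matches the exponent of $\wBr(\gamma)$,
and leaves a gap polynomial in $n$. Without the agreement condition their
bound weakens to $2^{-nD(2\gamma\|\gamma_*)}$ and requires
$\gamma<\gamma_*/2$. Beigi and Tomamichel~\cite{BT26} proved that, for
tolerances in $[0,\frac12]$, the value $\omega_n(\gamma_B,\gamma_C)$
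decays exponentially exactly when
\begin{equation}\label{eq:circle}
(1-2\gamma_B)^2+(1-2\gamma_C)^2>1,
\end{equation}
but did not determine the rate. So the threshold is $\gamma_*$ with or
without agreement, and one may ask:
\emph{below the threshold, how much can the players gain over the
Breidbart strategy?} We show that they gain at most a constant factor.
Theorem~\ref{thm:constant} states that, for all $n\geq1$ and
$0\leq\gamma<\gamma_*$,
\[
\wBr(\gamma)\leq\omega_n(\gamma,\gamma)
\leq\frac{3}{(1-\gamma/\gamma_*)^{3/2}}\,\wBr(\gamma).
\]
Moreover, by Theorem~\ref{thm:total}, the bound
$2^{-nD(\gamma\|\gamma_*)}$ holds even if we only require that the two
players make at most $2\gamma n$ errors in total.

The difficulty is that the players may err in different places. Counting
the coordinates on which both are correct then loses a factor of two in
the error rate. The overlap method of~\cite{TFKW13} loses in another way:
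it compares two basis strings, and discards one player's winning
condition at each of them. We replace the winning conditions by weights
on the error patterns. A cyclic permutation of operators then moves all
of one player's weight to the first basis string and all of the other's
to the second, so that neither is discarded. The weights may depend on
where the two basis strings differ, and this freedom makes the resulting
bound tight.

Section~\ref{sec:unequal} treats unequal tolerances. It gives an explicit
exponent on the whole region~\eqref{eq:circle}. This exponent is within a
universal constant factor of the optimum, and asymptotically within a
factor $9/8$ as the tolerances approach an interior point of the boundary
arc. The exact exponent for $\gamma_B\neq\gamma_C$ remains open.
Section~\ref{sec:general} extends Theorem~\ref{thm:total} to other games,
and Section~\ref{sec:applications} lists cryptographic consequences.

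\paragraph{Comparison with arXiv:2611.09504 and arXiv:2611.05943.}
The proof in~\cite{ES26} combines the error-free value $\lambda^n$ with a
generalized Chernoff bound~\cite{PS97,IK10}. We use neither ingredient.
Our starting point is the decomposition of an average over basis strings
into bit flips, together with the overlap estimate, both
from~\cite{TFKW13}. We express it through the averaging projection, as
in~\cite{BT26}. That paper approximates the projection by a low-degree
polynomial and applies an uncertainty principle for Hamming
balls~\cite{PS19}, which gives a nonoptimal exponent, as noted
in~\cite{ES26}. We keep the projection exact. The cyclic permutation step
is a standard fact of matrix analysis~\cite[Chapter~IX]{Bha97}. The new
ingredients are its use in Lemma~\ref{lem:weighted} and the choice of
weights.

\paragraph{Statement on AI usage.}
This note was produced by an AI model. No code or numerical experiments
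were used.

\section{The BB84 MoE game and its winning probability}
\label{sec:main}

A strategy for the players, Bob and Charlie, consists of a
finite-dimensional state $\rho_{A^nBC}$ and, for each
$\theta\in\{0,1\}^n$, POVMs $\{P^\theta_y\}_y$ on $B$ and
$\{Q^\theta_z\}_z$ on $C$ with outcomes in $\{0,1\}^n$. The referee,
Alice, holds the $n$ qubits $A^n$. She draws $\theta$ uniformly and
measures with the projectors
\[
M^\theta_x=\bigotimes_{i=1}^nH^{\theta_i}\proj{x_i}H^{\theta_i},
\]
where $H$ is the Hadamard matrix. Let $X,Y,Z$ be the outcomes of Alice,
Bob, and Charlie. Then $\omega_n(\gamma_B,\gamma_C)$ is the supremum over
strategies of
\[
\Pr[d_H(X,Y)\leq\gamma_Bn,\ d_H(X,Z)\leq\gamma_Cn].
\]
We write $e,f\in\{0,1\}^n$ for values of the error patterns $X\oplus Y$
and $X\oplus Z$, and $|e|$ for Hamming weight. For $S\subseteq[n]$, the
string $\theta\oplus S$ is $\theta$ with the bits in $S$ flipped. Norms
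of operators are operator norms.

A \emph{weight} is a function $a\colon\{0,1\}^n\to[0,\infty)$. It defines
operators $a^\theta_y=\sum_xa(x\oplus y)M^\theta_x$ on $A^n$. For two
weights $a,b$, put
\[
\nu_S(a,b)=\max_{\theta,y,z}\bigl\|a^\theta_y\,b^{\theta\oplus S}_z\bigr\|.
\]
This quantity involves only Alice's measurements. All our upper bounds
come from the following lemma.

\begin{lemma}[Weighted overlap bound]\label{lem:weighted}
Let $\cW$ be a nonempty set of pairs of error patterns. For each
$S\subseteq[n]$, let $a_S,b_S$ be weights such that $a_S(e)b_S(f)>0$ for
all $(e,f)\in\cW$. Then every strategy satisfies
\[
\Pr[(X\oplus Y,X\oplus Z)\in\cW]
\leq\max_{(e,f)\in\cW}\ 2^{-n}\sum_{S\subseteq[n]}
\frac{\nu_S(a_S,b_S)}{a_S(e)\,b_S(f)}.
\]
\end{lemma}

\begin{proof}
By purification and Naimark dilation, we may assume that the state is a
unit vector $\ket\psi$ and that the players' measurements are projective.
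Add an $n$-qubit register for the basis string, and define
\[
\ket\Psi=\ket+^{\otimes n}\otimes\ket\psi,\qquad
\Pi_{e,f}=\sum_{\theta,x}\proj\theta\otimes M^\theta_x\otimes
P^\theta_{x\oplus e}\otimes Q^\theta_{x\oplus f}.
\]
The $\Pi_{e,f}$ are mutually orthogonal projectors that sum to the
identity, and $\pi(e,f)=\bra\Psi\Pi_{e,f}\ket\Psi$ is the distribution of
the error patterns. Put $\ket\phi=\sum_{(e,f)\in\cW}\Pi_{e,f}\ket\Psi$,
so that $\langle\Psi|\phi\rangle=\pi(\cW)$.

Let $\Xi_S$ be the Hermitian unitary
$\ket\theta\mapsto\ket{\theta\oplus S}$ on the new register. Then
$2^{-n}\sum_S\Xi_S=\proj+^{\otimes n}\otimes I\geq\proj\Psi$, and hence
\begin{equation}\label{eq:flips}
\pi(\cW)^2\leq2^{-n}\sum_S\bra\phi\Xi_S\ket\phi.
\end{equation}

Fix $S$, write $a=a_S$ and $b=b_S$, and consider the commuting positive
semidefinite operators
\begin{align*}
\hat a&=\sum_{e,f}a(e)\Pi_{e,f}
=\sum_{\theta,y}\proj\theta\otimes a^\theta_y\otimes P^\theta_y\otimes I,\\
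\hat b&=\sum_{e,f}b(f)\Pi_{e,f}
=\sum_{\theta,z}\proj\theta\otimes b^\theta_z\otimes I\otimes Q^\theta_z.
\end{align*}
Let $K=(\hat a\hat b)^{1/2}$. The operator $K\Xi_SK$ is Hermitian, so its
norm equals its spectral radius $\spr$. The spectral radius of a product
is invariant under cyclic permutation of the factors. Therefore
\[
\|K\Xi_SK\|=\spr(\Xi_S\hat b\hat a)=\spr(\hat a\,\Xi_S\hat b)
\leq\|\hat a\,\Xi_S\hat b\|.
\]
The last operator is
\[
\hat a\,\Xi_S\hat b=\sum_\theta\ket\theta\!\bra{\theta\oplus S}\otimes
\sum_{y,z}a^\theta_yb^{\theta\oplus S}_z\otimes
P^\theta_y\otimes Q^{\theta\oplus S}_z.
\]
It has at most one nonzero block in each block row and block column.
Within a block, the projectors $P^\theta_y\otimes Q^{\theta\oplus S}_z$
are mutually orthogonal. Its norm is thus at most $\nu_S(a,b)$.

Finally, $\ket\phi=K\ket{\phi'}$ for
$\ket{\phi'}=\sum_{(e,f)\in\cW}(a(e)b(f))^{-1/2}\,\Pi_{e,f}\ket\Psi$. It
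follows that
\[
\bra\phi\Xi_S\ket\phi\leq\nu_S(a,b)\langle\phi'|\phi'\rangle
=\sum_{(e,f)\in\cW}\pi(e,f)\,\frac{\nu_S(a,b)}{a(e)b(f)}.
\]
Inserting this in~\eqref{eq:flips} bounds $\pi(\cW)^2$ by $\pi(\cW)$
times the claimed maximum.
\end{proof}

For the BB84 measurements we have
\begin{equation}\label{eq:nu}
\nu_S(a,b)\leq\max_{e',f'\in\{0,1\}^{[n]\setminus S}}
\bigl\|\diag\bigl(a(\cdot,e')\bigr)\,H^{\otimes|S|}\,
\diag\bigl(b(\cdot,f')\bigr)\bigr\|,
\end{equation}
where the dots range over $\{0,1\}^S$. Indeed, the two bases coincide
outside $S$, so $a^\theta_yb^{\theta\oplus S}_z$ is block diagonal in
Alice's outcome on those coordinates. On $S$, the matrix of inner
products between the two bases has entries
$2^{-|S|/2}(-1)^{x\cdot x'}$. Shifting $x$ by $y_S$ and $x'$ by $z_S$
only multiplies its rows and columns by signs, which does not affect the
norm.

Our weights are built from one $2\times2$ matrix. For
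$0<\gamma<\gamma_*$, define $g_0,g_1$ by
\begin{equation}\label{eq:g}
\frac{1+g_0}2=\frac{\lambda}{1-\gamma},\qquad
\frac{1+g_1}2=\frac{1-\lambda}{\gamma}.
\end{equation}
Then $1/\sqrt2<g_0<1<g_1$. Put $G=\diag(g_0,g_1)$ and
$\kappa=1/(g_0g_1)$.

\begin{lemma}\label{lem:qubit}
We have $0<\kappa<1$, and the real symmetric matrix
$T=G^{-1/2}HG^{-1/2}$ has eigenvalues $1$ and $-\kappa$.
\end{lemma}

\begin{proof}
By~\eqref{eq:g}, $2\lambda/(1+g_0)+2(1-\lambda)/(1+g_1)=1$. Clearing
denominators gives
\begin{equation}\label{eq:g-identity}
g_0g_1-1=(2\lambda-1)(g_1-g_0).
\end{equation}
The right-hand side is positive, so $\kappa<1$. Since
$2\lambda-1=1/\sqrt2$, we also get
$\Tr T=\kappa(g_1-g_0)/\sqrt2=1-\kappa$. Together with $\det T=-\kappa$,
this determines the eigenvalues.
\end{proof}

The two lemmas give the optimal exponent without any agreement condition.

\begin{theorem}\label{thm:total}
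For $n\geq1$ and $0\leq\gamma<\gamma_*$, every strategy satisfies
\[
\Pr[d_H(X,Y)+d_H(X,Z)\leq2\gamma n]\leq2^{-nD(\gamma\|\gamma_*)}.
\]
\end{theorem}

\begin{proof}
We may assume $\gamma>0$, since the case $\gamma=0$ follows by taking a
limit. Choose
\[
a_S(e)=b_S(e)=\prod_{i\in S}g_{e_i}^{-1/2}.
\]
By~\eqref{eq:nu} and Lemma~\ref{lem:qubit},
$\nu_S(a_S,b_S)\leq\|T\|^{|S|}=1$. Put $m=(1+g_1)/(1+g_0)>1$. The
expression maximized in Lemma~\ref{lem:weighted} is then at most
\begin{equation}\label{eq:product}
\prod_{i=1}^n\frac{1+\sqrt{g_{e_i}g_{f_i}}}2
\leq\prod_{i=1}^n\sqrt{\frac{1+g_{e_i}}2\cdot\frac{1+g_{f_i}}2}
=2^{-nD(\gamma\|\gamma_*)}\,m^{(|e|+|f|)/2-\gamma n}.
\end{equation}
The inequality is Cauchy--Schwarz. The equality follows
from~\eqref{eq:g}, because
$2^{-D(\gamma\|\gamma_*)}
=\bigl(\frac{\lambda}{1-\gamma}\bigr)^{1-\gamma}
\bigl(\frac{1-\lambda}{\gamma}\bigr)^{\gamma}$.
When $|e|+|f|\leq2\gamma n$, the power of $m$ is at most one.
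\end{proof}

Like the classical Chernoff bound, Theorem~\ref{thm:total} exceeds the
binomial tail by a factor of order $\sqrt n$. To remove this factor, we
also put each player's error cutoff into the weights. Their overlaps are
then controlled by point probabilities of binomial distributions.

\begin{theorem}\label{thm:constant}
For $n\geq1$ and $0\leq\gamma<\gamma_*$,
\begin{equation}\label{eq:constant}
\wBr(\gamma)\leq\omega_n(\gamma,\gamma)
\leq\frac{3}{(1-\gamma/\gamma_*)^{3/2}}\,\wBr(\gamma).
\end{equation}
If $\gamma n$ is a positive integer, then also
\begin{equation}\label{eq:explicit}
\omega_n(\gamma,\gamma)\leq
\frac{2^{-nD(\gamma\|\gamma_*)}}
{(1-\gamma/\gamma_*)^{3/2}\sqrt{n\gamma(1-\gamma)}}.
\end{equation}
\end{theorem}

\begin{proof}
We first prove~\eqref{eq:explicit}. Put $r=\gamma n$,
$\varepsilon=1-\gamma/\gamma_*$, and $V=\gamma(1-\gamma)$. With $m$ as
above, let $w(j)=m^{j-r}$ for integers $0\leq j\leq r$, and $w(j)=0$ for
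$j>r$. Then
\begin{equation}\label{eq:w-sum}
\sum_jw(j)\leq\frac m{m-1}=\frac{\gamma_*(1-\gamma)}{\gamma_*-\gamma}
\leq\frac1\varepsilon.
\end{equation}
We apply Lemma~\ref{lem:weighted} to $\cW=\{(e,f):|e|,|f|\leq r\}$ with
\[
a_S(e)=b_S(e)=\sqrt{w(|e|)}\,\prod_{i\in S}g_{e_i}^{-1/2}.
\]

\emph{The overlaps.}
Let $k=|S|$. For $j\geq0$, let $W_j$ be the diagonal matrix with entries
$w(j+|x|)$, $x\in\{0,1\}^S$. We can write $T=|T|^{1/2}O|T|^{1/2}$ with
$O$ unitary. Hence~\eqref{eq:nu} and submultiplicativity give
\[
\nu_S(a_S,b_S)
\leq\max_{j,j'}\bigl\|W_j^{1/2}T^{\otimes k}W_{j'}^{1/2}\bigr\|
\leq\max_j\bigl\|W_j^{1/2}|T|^{\otimes k}W_j^{1/2}\bigr\|.
\]
Let $\ket\chi$ be a real unit vector with $T\ket\chi=\ket\chi$, and put
$q=\langle1|\chi\rangle^2$. By Lemma~\ref{lem:qubit},
\[
T=(1+\kappa)\proj\chi-\kappa I,\qquad |T|=(1-\kappa)\proj\chi+\kappa I.
\]
The off-diagonal entry of $T$ is $\sqrt{\kappa/2}$, so
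$2q(1-q)=\kappa/(1+\kappa)^2$. Now expand
\[
|T|^{\otimes k}=\sum_{L\subseteq S}(1-\kappa)^{|L|}\kappa^{k-|L|}\,
\proj\chi^{\otimes L}\otimes I_{S\setminus L}.
\]
The matrix $W_j^{1/2}(\proj\chi^{\otimes L}\otimes I)W_j^{1/2}$ is block
diagonal in the computational basis of $S\setminus L$. Each block has
rank at most one, and its norm is $\E[w(j''+\Bin(|L|,q))]$ for some
integer $j''\geq0$. By~\eqref{eq:w-sum} and Fourier inversion, this is at
most
\[
\frac1\varepsilon\max_l\Pr[\Bin(|L|,q)=l]
\leq\frac1\varepsilon\int_{-\pi}^{\pi}
\bigl(1-2q(1-q)\sin^2\tfrac\alpha2\bigr)^{|L|}\frac{d\alpha}{2\pi}.
\]
Here we used
$|1-q+q\exp(\mathrm i\alpha)|^2=1-4q(1-q)\sin^2\frac\alpha2$ and
$\sqrt{1-x}\leq1-x/2$. Summing over $L$ gives
\begin{equation}\label{eq:nu-refined}
\nu_S(a_S,b_S)\leq\frac1\varepsilon\int_{-\pi}^{\pi}
\bigl(1-\eta\sin^2\tfrac\alpha2\bigr)^{|S|}\frac{d\alpha}{2\pi},
\qquad \eta=\frac{\kappa(1-\kappa)}{(1+\kappa)^2}.
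\end{equation}

\emph{The sum over $S$.}
Fix $(e,f)\in\cW$ and write $\bar g_i=\sqrt{g_{e_i}g_{f_i}}$.
By~\eqref{eq:nu-refined}, the expression maximized in
Lemma~\ref{lem:weighted} is at most
\[
\frac{1}{\varepsilon\sqrt{w(|e|)w(|f|)}}\int_{-\pi}^{\pi}\prod_{i=1}^n
\frac{1+\bigl(1-\eta\sin^2\frac\alpha2\bigr)\bar g_i}{2}\,
\frac{d\alpha}{2\pi}.
\]
Put $\eta'=(\sqrt2-1)\eta$. Since $\bar g_i\geq1/\sqrt2$, we have
$\bar g_i/(1+\bar g_i)\geq\sqrt2-1$. Also
$\sin^2\frac\alpha2\geq\alpha^2/\pi^2$ on $[-\pi,\pi]$. So the $i$th
factor is at most $\frac{1+\bar g_i}2\exp(-\eta'\alpha^2/\pi^2)$.
By~\eqref{eq:product},
\[
\prod_{i=1}^n\frac{1+\bar g_i}2
\leq2^{-nD(\gamma\|\gamma_*)}\sqrt{w(|e|)w(|f|)}.
\]
The square roots cancel. Extending the Gaussian integral to the real
line, we obtain
\begin{equation}\label{eq:gaussian}
\omega_n(\gamma,\gamma)\leq
\frac{2^{-nD(\gamma\|\gamma_*)}}{2\varepsilon}\sqrt{\frac{\pi}{\eta'n}}.
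\end{equation}

\emph{The constants.}
Equation~\eqref{eq:g} gives $1/\kappa=1+\sqrt2(\gamma_*-\gamma)/V$.
Moreover, $2V+\sqrt2(\gamma_*-\gamma)=\frac14-2(\gamma_*-\gamma)^2$.
Therefore
\[
\eta=\frac{\sqrt2(\gamma_*-\gamma)V}{\bigl(2V+\sqrt2(\gamma_*-\gamma)\bigr)^2}
\geq16\sqrt2\,\gamma_*\varepsilon V.
\]
As $2-\sqrt2=4\gamma_*$ and $\gamma_*>\frac18$, this yields
$\eta'\geq64\gamma_*^2\varepsilon V\geq\varepsilon V$. Now
\eqref{eq:gaussian} and $\sqrt\pi<2$ imply~\eqref{eq:explicit}.

The standard estimate $\binom nr\gamma^r(1-\gamma)^{n-r}\geq(8nV)^{-1/2}$
\cite[Chapter~10, Lemma~7]{MS77} gives
\[
\wBr(\gamma)\geq\binom nr\gamma_*^r\lambda^{n-r}
\geq\frac{2^{-nD(\gamma\|\gamma_*)}}{\sqrt{8nV}}.
\]
Since $\sqrt8<3$, the upper bound in~\eqref{eq:constant} follows when
$\gamma n$ is a positive integer. For $\gamma=0$ it follows from
Theorem~\ref{thm:total}. For any other $\gamma$, replacing $\gamma$ by
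$\lfloor\gamma n\rfloor/n$ changes neither probability and decreases the
constant. The lower bound holds by definition.
\end{proof}

For fixed $\gamma>0$, rounding $\gamma n$ changes $nD(\gamma\|\gamma_*)$
by $O(1)$. Hence
\[
\omega_n(\gamma,\gamma)
=\Theta\bigl(n^{-1/2}\,2^{-nD(\gamma\|\gamma_*)}\bigr),
\qquad0<\gamma<\gamma_*.
\]
The value of the identical-answer game of~\cite{ES26} lies between
$\wBr(\gamma)$ and $\omega_n(\gamma,\gamma)$, so it has the same order.

\section{Unequal error tolerances}
\label{sec:unequal}

Theorem~\ref{thm:total} already improves the exponent
$D(\gamma_B+\gamma_C\|\gamma_*)$ of~\cite[Corollary~4]{ES26} to
$D(\frac{\gamma_B+\gamma_C}2\|\gamma_*)$, and doubles its range. To cover
the whole region~\eqref{eq:circle}, we give the players different
weights. By symmetry, assume $0\leq\gamma_C\leq\gamma_B\leq\frac12$.
Condition~\eqref{eq:circle} then reads
\[
\Delta:=\tfrac12-\sqrt{\gamma_C(1-\gamma_C)}-\gamma_B>0.
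\]
For $s,t\geq0$, define $h=h(s,t)\geq0$ by $\cosh2h=\cosh2s\cosh2t$. Put
\[
\ell(x)=\ln\frac{1+\exp x}2,\qquad
\ell_{jk}=\ell\bigl(h-(-1)^js-(-1)^kt\bigr)\quad(j,k\in\{0,1\}),
\]
and define the exponent, in natural units,
\begin{equation}\label{eq:E}
\cE(\gamma_B,\gamma_C)=-\inf_{s,t\geq0}
\bigl[(1-\gamma_B)\ell_{00}+(\gamma_B-\gamma_C)\ell_{10}
+\gamma_C\ell_{11}\bigr].
\end{equation}

\begin{theorem}\label{thm:unequal}
If $\Delta>0$, then for every $n\geq1$,
\[
\omega_n(\gamma_B,\gamma_C)\leq\exp\bigl(-n\cE(\gamma_B,\gamma_C)\bigr)
\leq\exp(-n\Delta^2/4).
\]
\end{theorem}

\begin{proof}
Write $\sigma_x,\sigma_z$ for the Pauli matrices. The matrix
$\exp(s\sigma_z)H\exp(t\sigma_z)$ has determinant $-1$ and squared
Frobenius norm $2\cosh2s\cosh2t$. Its singular values are therefore
$\exp(\pm h)$. Choose
\[
a_S(e)=\prod_{i\in S}\exp\bigl((-1)^{e_i}s\bigr),\qquad
b_S(f)=\prod_{i\in S}\exp\bigl((-1)^{f_i}t\bigr).
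\]
Then $\nu_S(a_S,b_S)\leq\exp(h|S|)$ by~\eqref{eq:nu}.
Lemma~\ref{lem:weighted} bounds the winning probability by the maximum of
$\exp(\sum_i\ell_{e_if_i})$ over $|e|\leq\gamma_Bn$ and
$|f|\leq\gamma_Cn$. Since $\ell$ is convex,
$\ell_{01}-\ell_{00}\leq\ell_{11}-\ell_{10}$, and so
\[
\ell_{jk}\leq\ell_{00}+j(\ell_{10}-\ell_{00})+k(\ell_{11}-\ell_{10}).
\]
Both differences are nonnegative because $\ell$ is increasing. Summing
over coordinates proves the first inequality.

The same signs show that $\cE$ is nonincreasing in both tolerances. For
the second inequality we may therefore assume $\gamma_C>0$; otherwise,
increase both tolerances slightly and take a limit. Put
\[
\mu_B=1-2\gamma_B,\quad\mu_C=1-2\gamma_C,\quad
u=\sqrt{1-\mu_C^2},\quad\delta=\mu_B-u=2\Delta\in(0,1).
\]
Let $(\xi_B,\xi_C)$ equal $(1,1)$, $(-1,1)$, or $(-1,-1)$ with
probabilities $1-\gamma_B$, $\gamma_B-\gamma_C$, and $\gamma_C$. These
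signs have means $\mu_B,\mu_C$ and covariance
$(1+\mu_B)(1-\mu_C)\leq u^2$. The bracket in~\eqref{eq:E} equals
$\E[\ell(U)]$ for $U=h-s\xi_B-t\xi_C$. As
$\ell(x)=x/2+\ln\cosh(x/2)\leq x/2+x^2/8$, we get
\begin{equation}\label{eq:quadratic}
-\cE\leq\tfrac12\E[U]+\tfrac18\E[U^2]\qquad\text{for all }s,t\geq0.
\end{equation}

Choose $t=t(s)$ so that $\sinh2t=(\mu_C/u)\tanh2s$. Then
$t\leq\mu_Cs/u$ and $\sinh2h=u^{-1}\sinh2s$. Along this curve, for $s>0$,
\[
\frac{\partial h}{\partial t}=\frac{\cosh2s\sinh2t}{\sinh2h}=\mu_C,\qquad
\frac{\partial h}{\partial s}=u\cosh2t
=\sqrt{u^2+\mu_C^2\tanh^22s}\leq u+2s.
\]
Integrating from $s=0$ gives $0\leq h-\mu_Ct\leq us+s^2$. Consequently
\[
-s\leq\E[U]\leq-\delta s+s^2,\qquad
\operatorname{Var}U\leq s^2+t^2u^2+2stu^2\leq3s^2,
\]
where the last step uses $2u\mu_C\leq1$. Take $s=\delta/4$. The function
$x/2+x^2/8$ is increasing for $x\geq-2$, so~\eqref{eq:quadratic} yields
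\[
-\cE\leq-\frac{3\delta^2}{32}+\frac{9\delta^4}{2048}+\frac{3\delta^2}{128}
\leq-\frac{\delta^2}{16}=-\frac{\Delta^2}4.\qedhere
\]
\end{proof}

For $\gamma_B=\gamma_C=\gamma>0$, the choice $s=t=\frac14\ln(g_1/g_0)$
recovers the optimal exponent of Section~\ref{sec:main}. For other
tolerances, we compare $\cE$ with the true exponent
\[
\cE^*(\gamma_B,\gamma_C)
=\limsup_{n\to\infty}\,-\frac1n\ln\omega_n(\gamma_B,\gamma_C).
\]

\begin{proposition}\label{prop:tight}
If $\Delta>0$, then $\Delta^2/4\leq\cE\leq\cE^*\leq8\Delta^2$.
Furthermore, fix $0<u<v$ with $u^2+v^2=1$, and let
$(1-2\gamma_B,1-2\gamma_C)=(1+\epsilon)(u,v)$. Then
$\limsup_{\epsilon\downarrow0}\cE^*/\cE\leq9/8$.
\end{proposition}

\begin{proof}
We use one product strategy for each point $(u,v)$ of the unit circle
with $0\leq u\leq v$. In a suitable basis, Alice's two observables on a
qubit are $(\sigma_z\pm\sigma_x)/\sqrt2$. In that basis, let her share
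$\cos\varphi\ket{00}+\sin\varphi\ket{11}$ with Charlie, where
$\cos2\varphi=\sqrt2u$. Bob answers $0$. Charlie measures the
$\pm1$-valued observable
$(\sigma_z\pm\sin(2\varphi)\sigma_x)/(\sqrt2v)$, with the same sign as
Alice. Let $\xi_B,\xi_C$ now equal $1$ for a correct answer and $-1$ for
an error. For either basis,
\begin{equation}\label{eq:strategy}
\E[\xi_B]=u,\qquad\E[\xi_C]=v,\qquad\E[\xi_B\xi_C]=u/v,
\end{equation}
so the pair has distribution $\frac14(1+v\xi_C)(1+\frac uv\xi_B\xi_C)$.

For the first claim, only $\cE^*\leq8\Delta^2$ remains to be shown. Take
$v=1-2\gamma_C$, for which $u<1-2\gamma_B\leq v$. The error rates of Bob
and Charlie are then $\gamma_B+\Delta$ and $\gamma_C$. The two signs have
nonnegative covariance, so their distribution and its $n$-fold product
are log-supermodular. By the FKG inequality~\cite{FKG71}, increasing
events are nonnegatively correlated. Hence
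\[
\omega_n(\gamma_B,\gamma_C)\geq
\Pr[\Bin(n,\gamma_B+\Delta)\leq\gamma_Bn]\,
\Pr[\Bin(n,\gamma_C)\leq\gamma_Cn].
\]
The second factor is bounded away from zero. The exponent of the first is
a relative entropy, which is at most the corresponding
$\chi^2$-divergence $4\Delta^2/v^2\leq8\Delta^2$.

For the second claim, use~\eqref{eq:quadratic} with $(s,t)=\zeta(u,v)$
and $\zeta=O(\epsilon)$. Then $h=\zeta+O(\epsilon^3)$, and
\[
\E[U]=-\epsilon\zeta+O(\epsilon^3),\qquad
\E[U^2]=\zeta^2V_1+O(\epsilon^3),\qquad V_1=2uv(1+u-v).
\]
Taking $\zeta=2\epsilon/V_1$ gives
$\cE\geq\epsilon^2/(2V_1)-O(\epsilon^3)$.

In the other direction, let $\Sigma$ be the covariance matrix of the
signs in~\eqref{eq:strategy}. It is positive definite, since all four
outcomes have positive probability. Put $\mathbf m=(u,v)^{\mathsf T}$,
$V_2=\mathbf m^{\mathsf T}\Sigma\mathbf m=2u^2$, and
$\mathbf d=\epsilon\Sigma\mathbf m/V_2$. The point
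$(1+\epsilon)\mathbf m-\mathbf d$ lies on the tangent to the circle at
$\mathbf m$, so it is within $O(\epsilon^2)$ of a point $\mathbf m'$ of
the circle. Play the strategy for $\mathbf m'$. By Cram\'er's theorem,
$\cE^*$ is at most the value at $(1+\epsilon)\mathbf m$ of the rate
function of its signs. Near $\mathbf m$, this rate function is jointly
smooth in its argument and in $\mathbf m'$, and its Hessian at the mean
is the inverse covariance matrix. Thus
\[
\cE^*\leq\tfrac12\mathbf d^{\mathsf T}\Sigma^{-1}\mathbf d+O(\epsilon^3)
=\epsilon^2/(2V_2)+O(\epsilon^3).
\]
Finally, write $u=2x/(1+x^2)$ and $v=(1-x^2)/(1+x^2)$ with $x>0$. Since
$x-2x^2\leq\frac18$,
\[
\frac{V_1}{V_2}=1+\frac{x-2x^2-x^3}{1+x^2}\leq\frac98.\qedhere
\]
\end{proof}

\section{Extension to general two-question games}
\label{sec:general}

Suppose that, in each coordinate, Alice chooses uniformly between two
projective measurements $\{M^0_x\}_x$ and $\{M^1_x\}_x$ on a
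finite-dimensional system, with any finite outcome set. Put
\[
c=\max_{x,x'}\|M^0_xM^1_{x'}\|,\qquad p=\frac{1+c}2.
\]
The error-free $n$-fold game has value $p^n$~\cite{TFKW13,JMRW16}. We
assume $c<1$, since otherwise the players can always win. For identical
answers, the following bound is a case of~\cite[Theorem~5]{ES26}.

\begin{theorem}\label{thm:general}
For $n\geq1$ and $0\leq\gamma<1-p$, every strategy satisfies
\[
\Pr[d_H(X,Y)+d_H(X,Z)\leq2\gamma n]\leq2^{-nD(\gamma\|1-p)}.
\]
The exponent and the threshold $1-p$ are attained by a strategy with
identical answers.
\end{theorem}

\begin{proof}
Read $x\oplus y$ as the indicator string of the coordinates where $x$ and
$y$ differ. Lemma~\ref{lem:weighted} keeps its proof, with $\Pi_{e,f}$
now summing $\proj\theta\otimes M^\theta_x\otimes P^\theta_y\otimes
Q^\theta_z$ over all $\theta$ and all $(x,y,z)$ with error patterns
$(e,f)$. Assume $\gamma>0$, and define $g_0<1<g_1$ by~\eqref{eq:g} with
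$p$ in place of $\lambda$. Identity~\eqref{eq:g-identity} becomes
\[
1-\kappa=c\,(g_0^{-1}-g_1^{-1})>0.
\]
For a projector $P$, write $G_P=g_0P+g_1(I-P)$. The proof of
Theorem~\ref{thm:total} goes through once we show that
$\|G_P^{-1/2}G_Q^{-1/2}\|\leq1$ for all projectors with $\|PQ\|\leq c$.

By Jordan's lemma, the space splits orthogonally into blocks invariant
under $P$ and $Q$. Each block is one-dimensional, or two-dimensional with
both projectors of rank one. On a one-dimensional block the projectors
cannot both equal $1$, so the norm is at most $\sqrt\kappa<1$. On a
two-dimensional block, let $c'\leq c$ be the norm of $PQ$. The singular
values $s_1\geq s_2$ of $G_P^{-1/2}G_Q^{-1/2}$ on this block satisfy
\[
s_1s_2=\kappa,\qquad
s_1^2+s_2^2=\Tr(G_P^{-1}G_Q^{-1})=2\kappa+c'^2(g_0^{-1}-g_1^{-1})^2.
\]
Hence $s_1-\kappa/s_1=c'(g_0^{-1}-g_1^{-1})\leq1-\kappa$, which forces
$s_1\leq1$.

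For tightness, choose outcomes $x_0,x_1$ and unit vectors in the ranges
of $M^0_{x_0}$ and $M^1_{x_1}$ with inner product $c$. The players
prepare the normalized sum of these vectors in each coordinate, and both
answer $x_{\theta_i}$. Their common number of errors is distributed as
$\Bin(n,1-p)$.
\end{proof}

For two mutually unbiased bases in dimension $d$, the sharp threshold
without agreement is therefore $(1-1/\sqrt d)/2$.

\section{Applications}
\label{sec:applications}

Our bounds can be substituted into security proofs that reduce to the
value of the error-tolerant BB84 game. We take the reductions below, with
their assumptions, from the cited works.

\begin{itemize}[leftmargin=*,itemsep=3pt,parsep=0pt]
\item \emph{Position verification.}
In the one-round BB84 scheme of~\cite{TFKW13}, attackers without prior
entanglement induce a strategy for the game. Measuring in the Breidbart
basis and forwarding the result is such an attack.
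Theorem~\ref{thm:constant} thus determines the soundness error at any
fixed tolerance $\gamma<\gamma_*$ up to a constant factor. This holds
whether or not the verifiers compare the strings they receive.

\item \emph{Spacetime-constrained oblivious transfer.}
For the protocol of~\cite{PG16}, the reduction used
in~\cite[Section~5]{ES26} gives the cheating bound
$2^{-nD(2\gamma\|\gamma_*)}$ for $\gamma<\gamma_*/2$.
Theorem~\ref{thm:total} replaces it by $2^{-nD(\gamma\|\gamma_*)}$ for
all $\gamma<\gamma_*$. At $\gamma=5\%$, the exponent rises from about
$0.014$ to about $0.069$, so the same security level is certified with
roughly a fifth as many qubits.

\item \emph{One-sided device-independent key distribution.}
The analysis in~\cite{TFKW13} uses the probability that Bob makes at most
$\gamma n$ errors while the eavesdropper makes none. For every $n$, this
is at most $2^{-nD(\gamma/2\|\gamma_*)}$ if $\gamma<2\gamma_*$, and at
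most $\exp(-n(1-2\gamma)^2/16)$ if $\gamma<\frac12$. These are guessing
bounds, and they do not improve the asymptotic key rate of~\cite{BT26}.
\end{itemize}

\end{document}
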